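\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Qut{Qut}
\DeclareMathOperator\rel{rel}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title{A Quantum Sabidussi--Hemminger Theorem for Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Árnadóttir, van Dobben de Bruyn, Kar, Roberson and Zeman determined when the quantum automorphism group of a lexicographic product $X[Y]$ of finite graphs is a free wreath product. We give necessary and sufficient conditions for an arbitrary graph $X$ and an arbitrary countable graph $Y$. We also show that Sabidussi's two conditions alone decide the question in all cardinalities, provided that $Y$ satisfies a chain condition. In contrast to the finite case, the wreath product formula can hold classically and fail for quantum automorphisms. The proofs rest on showing that quantum isomorphisms of arbitrary graphs preserve the modular decomposition.
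\end{abstract}

\maketitle

\section{Introduction}

A graph product inherits symmetries from its factors, and a basic problem is to decide whether it has any others. For the lexicographic product $X[Y]$, obtained by substituting a copy of $Y$ for every vertex of $X$, the inherited automorphisms form the wreath product $\Aut(Y)\wr\Aut(X)$. Sabidussi \cite{Sab59,Sab61} found two conditions that characterize when there are no others, for finite graphs and for a class of infinite graphs. These conditions do not suffice in general, because an infinite graph $Y$ can itself be assembled from copies of $Y$. The unrestricted problem was treated by Hemminger \cite{Hem66,Hem68}; see also Dobson and Morris \cite{DM}.

We study this problem for quantum automorphisms. For finite graphs these form the quantum automorphism group $\Qut(X)$ of Banica \cite{Ban}, and the wreath product gives way to the free wreath product $\wr_*$ of Bichon \cite{Bic}. The question is then whether
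\begin{equation}\label{eq:wreath}
\Qut(X[Y])=\Qut(Y)\wr_*\Qut(X).
\end{equation}
Following work of Banica and Bichon \cite{BB}, Chassaniol \cite{Cha} proved that \eqref{eq:wreath} is equivalent to Sabidussi's conditions for finite regular graphs. Árnadóttir, van Dobben de Bruyn, Kar, Roberson and Zeman \cite{ADKRZ} extended this to all finite graphs. Quantum automorphisms of infinite graphs were introduced by Voigt \cite{Voi}, who obtained a free wreath product formula for disjoint copies of a connected graph, that is, for edgeless $X$. Rollier and Vaes \cite{RV} developed the theory for connected locally finite graphs.

We use Voigt's definition, on Hilbert spaces of any dimension, and read \eqref{eq:wreath} as saying that every quantum automorphism of $X[Y]$ has the form prescribed by the free wreath product (Section~\ref{sec:wreath}). For finite graphs this is the usual meaning.

A \emph{module} is a nonempty set of vertices that all have the same neighbours outside the set. A \emph{twin set} of a vertex $x$ is a connected module $W\not\ni x$ whose outside neighbours are exactly the neighbours of $x$. Informally, a \emph{$Y$-exchange} on $X$ is a quantum automorphism of $X$ that may trade a vertex for a whole module $T$ whenever $T[Y]$ is quantum isomorphic to $Y$. It is \emph{trivial} if it only ever trades vertices for vertices (Definition~\ref{def:block}). We prove the following.

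\begin{thm}\label{thm:main}
Let $X$ be any graph and let $Y$ be a countable graph. Then \eqref{eq:wreath} is equivalent to the conjunction of the following conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y$ is connected or $X$ has no twins;
\item $\overline Y$ is connected or $\overline X$ has no twins;
\item no vertex of $X$ has a twin set $W$ with $|W|\ge2$ such that $W[Y]$ is quantum isomorphic to a component of $Y$, and the same holds for $\overline X$ and $\overline Y$;
\item every $Y$-exchange on $X$ is trivial.
\end{enumerate}
\end{thm}

Conditions (i) and (ii) are Sabidussi's. The other two follow Hemminger's idea of describing the remaining obstructions through modules of $X$. If $Y$ is finite, they hold by counting vertices, so we recover \cite[Theorem 1.1]{ADKRZ}. They can be dropped for many more graphs, including uncountable ones. Call a module \emph{strong} if it is comparable under inclusion with every module that it meets.

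\begin{thm}\label{thm:chain}
Let $X$ and $Y$ be graphs of arbitrary cardinality. Suppose that $Y$ has no infinite strictly descending sequence of strong modules of cardinality $|Y|$. Then \eqref{eq:wreath} is equivalent to \textup{(i)} and \textup{(ii)}.
\end{thm}

This covers, for example, every $Y$ without an infinite clique. For finite graphs, the classical and the quantum formula hold for exactly the same pairs $X,Y$. This coincidence does not persist.

\begin{thm}\label{thm:example}
There is a countable graph $Y$ such that $\Aut(X[Y])=\Aut(Y)\wr\Aut(X)$ for every graph $X$ without twins, while \eqref{eq:wreath} fails for the twin-free graph $X=K_1\sqcup K_2$.
\end{thm}

The proof in \cite{ADKRZ} separates the inner from the outer edges of $X[Y]$ by the Weisfeiler--Leman algorithm. This is not possible for infinite graphs. If $R$ is the Rado graph, then any two distinct vertices of $R[R]$ have infinitely many third vertices of each adjacency pattern, so the algorithm never refines its initial colouring. We show instead that every quantum isomorphism acts on Gallai's modular decomposition tree. For related results on decomposition trees of finite graphs, see \cite{Meu} for cographs and \cite{DFKRZ} for block trees.

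After the preliminaries, we construct this action in Section~\ref{sec:gallai} and deduce Theorem~\ref{thm:chain} in Section~\ref{sec:sab}. In Section~\ref{sec:restrict} we prove that countable strong modules that are related by a quantum isomorphism are themselves quantum isomorphic. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:self} we determine the countable graphs $Y$ for which (i) and (ii) always suffice, and prove Theorem~\ref{thm:example}.

\section{Preliminaries}

Graphs are simple and nonempty, and may have any cardinality. Finite sets count as countable. Sums of projections converge strongly, and $\bigwedge$ denotes the projection onto the intersection of the ranges.

\subsection{Graphs and lexicographic products}
We identify a graph with its vertex set, and a set of vertices with the subgraph that it induces. The symbol $\rel(p,q)$ records whether $p$ and $q$ are equal, adjacent, or distinct and non-adjacent. We write $N(p)$ for the neighbourhood of $p$, and $N(M)$ for the set of vertices outside $M$ with a neighbour in $M$. Distinct vertices with equal neighbourhoods are \emph{twins}. A \emph{co-component} of a graph is the subgraph induced by a component of its complement.

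The graph $X[Y]$ has vertex set $X\times Y$. Two vertices $(x,y)$ and $(x',y')$ are adjacent if $x$ is adjacent to $x'$, or if $x=x'$ and $y$ is adjacent to $y'$. Its complement is $\overline X[\overline Y]$. The sets $Y_x=\{x\}\times Y$ are its \emph{fibres}. The modules that are unions of fibres are exactly the sets $T[Y]$ with $T$ a module of $X$.

\subsection{The modular decomposition}
Between two disjoint modules there are either all edges or none, and we call them \emph{adjacent} or \emph{non-adjacent} accordingly. Two sets \emph{overlap} if they meet and neither contains the other. The following facts are standard.

\begin{lem}\label{lem:modules}
Let $Z$ be a graph.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Components of $Z$ are strong modules. So is every connected module whose complement graph is connected.
\item Unions of chains and nonempty intersections of strong modules are strong.
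\item A proper subset $C$ of a module $M$ is a strong module of $M$ if and only if it is a strong module of $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
If two modules $K$ and $M$ overlap, then $K\setminus M$, $K\cap M$ and $M\setminus K$ are modules, and they are pairwise adjacent or pairwise non-adjacent. This gives (a), and (b) is immediate. For the nontrivial direction of (c), suppose that $C$ is strong in $M$ and overlaps a module $K$ of $Z$. Then $K\cap M\subsetneq C$, so $K$ overlaps $M$, and $M\setminus K$ is a module of $M$ overlapping $C$. This is a contradiction.
\end{proof}

For $p\ne q$, let $S(p,q)$ be the least strong module containing $p$ and $q$. We call these sets \emph{nodes}. The \emph{children} of a node are the maximal strong modules properly contained in it. A graph is \emph{prime} if it has at least three vertices and its only modules are the singletons and the whole graph. The next theorem is due to Gallai \cite{Gal} for finite graphs; for arbitrary graphs see \cite{HR,CD} or \cite[Theorem 34]{PZ}.

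\begin{thm}
The children of a node partition it, and the quotient graph on the set of children is edgeless, complete or prime.
\end{thm}

The \emph{type} of the node is \emph{parallel}, \emph{series} or \emph{prime}, respectively. A \emph{branch} is a child $C$ of some node. That node is the least strong module properly containing $C$, and we denote it by $\widehat C$. Let $C(p,q)$ be the child of $S(p,q)$ that contains $p$. We will use the following consequences.
\begin{enumerate}[label=(T\arabic*)]
\item $C(p,q)$ is the largest strong module containing $p$ but not $q$. For fixed $q$, these branches partition $Z\setminus\{q\}$. If $p$ lies in a branch $C$, then $C(p,q)=C$ exactly when $q\in\widehat C\setminus C$.
\item A module containing $p$ and $q$ contains $C(p,q)$. If $S(p,q)$ is prime, it contains $S(p,q)$.
\item The branches of $Z$ properly contained in a module $M$ are the branches of the graph $M$.
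\item If $p$ and $q$ lie in different components of a module $M$, then $S(p,q)$ is parallel and all components of $M$ are children of it. In particular, the children of a parallel node are its components.
\end{enumerate}
Here (T3) follows from (T1) and Lemma~\ref{lem:modules}(c). For (T4), the components of $M$ are strong and any two of them form a module, so (T1) and (T2) show that $C(p,q)$ is the component of $p$.

\subsection{Quantum isomorphisms}
A matrix of projections on a Hilbert space is \emph{magic} if every row and every column sums to $1$.

\begin{definition}[{cf.\ \cite{Voi}}]
A \emph{quantum isomorphism} $u\colon Z\to Z'$ is a magic matrix $(u_{pa})_{p\in Z,a\in Z'}$ on a nonzero Hilbert space such that $u_{pa}u_{qb}=0$ whenever $\rel(p,q)\ne\rel(a,b)$. If one exists, we write $Z\cong_qZ'$. If $Z=Z'$, we call $u$ a \emph{quantum automorphism}.
\end{definition}

Quantum isomorphisms on $\mathbb C$ are ordinary isomorphisms. The matrix $u$ is also a quantum isomorphism between the complements, and its transpose is a quantum isomorphism $Z'\to Z$. Composition is given by $\sum_au_{pa}\otimes v_{ab}$, so $\cong_q$ is an equivalence relation.

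For $B\subseteq Z$ and $B'\subseteq Z'$, put
\[E_p(B')=\sum_{a\in B'}u_{pa},\qquad F_a(B)=\sum_{p\in B}u_{pa}.\]
The defining relations give
\begin{equation}\label{eq:nbr}
E_p(N(a))=E_p(N(a))F_a(N(p))=F_a(N(p)).
\end{equation}
We further define
\[P(B,B')=\bigwedge_{p\in B}E_p(B'),\qquad Q(B,B')=\bigwedge_{a\in B'}F_a(B),\]
and $u[B,B']=P(B,B')\wedge Q(B,B')$. The range of $u[B,B']$ consists of the vectors $\xi$ such that $u_{pa}\xi=0$ whenever exactly one of $p\in B$ and $a\in B'$ holds. It represents the event that $B$ is mapped onto $B'$. Note that $u[\{p\},\{a\}]=u_{pa}$ and $u[Z,Z']=1$.

\begin{lem}\label{lem:basic}
Let $B,D\subseteq Z$ and $B',D'\subseteq Z'$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u[B,B']\ne0$, then $|B|=|B'|$.
\item Suppose that $u[B,B']u[D,D']\ne0$. Then each of the statements $B\subseteq D$, $D\subseteq B$, $B\cap D=\varnothing$, and ``some edge joins $B$ to $D$'' is equivalent to the same statement for $B'$ and $D'$.
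\end{enumerate}
In particular, for fixed $B$ the projections $u[B,B']$ are mutually orthogonal.
\end{lem}
\begin{proof}
(a) For a unit vector $\xi$ in the range, the matrix $(\|u_{pa}\xi\|^2)_{p\in B,a\in B'}$ is doubly stochastic. If either set is finite, sum its entries. Otherwise use that every row and column has nonempty countable support.

(b) If $B'\subseteq D'$ and $p\in B\setminus D$, then $u[B,B']\le E_p(D')\perp u[D,D']$. For $p\in B$ and $q\in D$, the two projections lie below $E_p(B')$ and $E_q(D')$. These are orthogonal if $p=q$ and $B'\cap D'=\varnothing$, and also if $pq$ is an edge and no edge joins $B'$ to $D'$. The remaining implications are symmetric.
\end{proof}

\subsection{The free wreath product}\label{sec:wreath}
Let $v$ be a quantum automorphism of $X$. For each $x\in X$, let $s^x$ be a quantum automorphism of $Y$ on the same space whose entries commute with all $v_{xx'}$. These are the defining relations of the free wreath product \cite{Bic}, and
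\[u_{(x,y)(x',y')}=v_{xx'}s^x_{yy'}\]
is a quantum automorphism of $X[Y]$. We call quantum automorphisms of this form \emph{natural}, and \eqref{eq:wreath} means that all quantum automorphisms of $X[Y]$ are natural. For finite graphs this is equality of quantum permutation groups, as one sees in a faithful representation of $C(\Qut(X[Y]))$.

A quantum automorphism $u$ \emph{preserves} a partition $\A$ of the vertex set if $u_{pa}u_{qb}=0$ whenever exactly one of $\{p,q\}$ and $\{a,b\}$ is contained in a member of $\A$.

\begin{lem}\label{lem:natural}
A quantum automorphism $u$ preserves $\A$ if and only if $(u[A,A'])_{A,A'\in\A}$ is magic. A quantum automorphism of $X[Y]$ is natural if and only if it preserves the partition into fibres.
\end{lem}
\begin{proof}
This is the usual argument for finite graphs; compare \cite{BB,ADKRZ}. If $u$ preserves $\A$, then $E_p(A')=E_p(A')F_a(A)=F_a(A)$ for all $p\in A$ and $a\in A'$. This common value is $u[A,A']$, so the matrix is magic. Conversely, if it is magic and $p,q\in A$, then $u_{pa}u_{qb}=\sum_{A'}u_{pa}u[A,A']u_{qb}$, and a term vanishes unless $a,b\in A'$. The same applies to the transpose.

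Natural quantum automorphisms clearly preserve the fibres. If $u$ preserves the fibres, then $v_{xx'}=u[Y_x,Y_{x'}]$ is a quantum automorphism of $X$. If $v_{xx'}\neq0$, the $(x,x')$ block of $u$ is a quantum automorphism of $Y$ on its range. So we may take $s^x_{yy'}=\sum_{x'}u_{(x,y)(x',y')}$.
\end{proof}

\subsection{Block isomorphisms and exchanges}

\begin{definition}\label{def:block}
Let $e$ be a nonzero projection. A \emph{block isomorphism} $Z\to Z'$ on $e$ is a family of triples $(B_i,B_i',e_i)$, where $B_i$ and $B_i'$ are modules of $Z$ and $Z'$ and the $e_i$ are nonzero projections, such that:
\begin{enumerate}[label=(B\arabic*)]
\item $\sum_{i:\,p\in B_i}e_i=e=\sum_{i:\,a\in B_i'}e_i$ for all $p\in Z$ and $a\in Z'$;
\item if $i\ne j$ and $e_ie_j\ne0$, then $B_i,B_j$ are adjacent exactly when $B_i',B_j'$ are.
\end{enumerate}
The modules compared in (B2) are disjoint by (B1).

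A \emph{$Y$-exchange} on $X$ is a block isomorphism $X\to X$ such that, in every triple $(T,T',f)$, at least one of $T,T'$ is a singleton and $T[Y]\cong_qT'[Y]$. It is \emph{trivial} if $T$ and $T'$ are singletons in every triple.
\end{definition}

Replacing each triple $(B_i,B_i',e_i)$ by a block isomorphism $B_i\to B_i'$ on $e_i$ yields a block isomorphism again. Similarly, we can glue quantum isomorphisms $s^i\colon B_i\to B_i'$. After amplification they act on a common Hilbert space, and we put
\begin{equation}\label{eq:glue}
\widetilde u_{pa}=\sum_{i:\,p\in B_i,\ a\in B_i'}e_i\otimes s^i_{pa}.
\end{equation}
By (B1) and (B2), this is a quantum isomorphism $Z\to Z'$ on the range of $e\otimes1$. Directly from the definitions,
\begin{equation}\label{eq:glue2}
\widetilde u[K,K']\ge e_i\otimes s^i[K,K']\qquad(K\subseteq B_i,\ K'\subseteq B_i').
\end{equation}

\section{Quantum isomorphisms preserve the modular decomposition}\label{sec:gallai}

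In this section we show that a quantum isomorphism $u\colon Z\to Z'$ between arbitrary graphs induces magic matrices on the branches and on the nodes.

\subsection{Pulling back a module}
For distinct $q,r\in Z$, let
\[D(q,r)=\{t\in Z\setminus\{q,r\}:\rel(t,q)=\rel(t,r)\ne\rel(q,r)\}.\]
Such triples of vertices also underlie Gallai's forcing relation \cite{Gal}.

\begin{lem}\label{lem:pull}
Let $M'$ be a module of $Z'$, let $A'=N(M')$, and let $\xi$ be a vector.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $\{p\in Z:E_p(M')\xi=\xi\}$ is empty or a module.
\item If $K\subseteq Z$ is connected and $E_p(A')\xi=0$ for all $p\in K$, then $E_p(M')\xi$ does not depend on $p\in K$.
\item For distinct $q,r\in Z$ there is a projection $k\perp E_q(M')$ such that, for every $x\in M'$, we have $F_x(D(q,r))=k+g_x$ with $g_x$ a projection below $P(\{q,r\},M')$.
\end{enumerate}
\end{lem}
\begin{proof}
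(a) Let $p,q$ belong to the set, and let $r\ne q$ be adjacent to $p$ but not to $q$. Take $b\notin M'$. If $b\in A'$, then $u_{rb}E_q(M')=0$, and otherwise $u_{rb}E_p(M')=0$. In both cases $u_{rb}\xi=0$, so $r$ belongs to the set.

(b) Let $p,q\in K$ be adjacent. Then $E_p(M')u_{qb}=0$ for $b\notin M'\cup A'$, so $E_p(M')\xi=E_p(M')E_q(M')\xi$. Hence $\|E_p(M')\xi\|^2=\langle E_q(M')\xi,E_p(M')\xi\rangle$. Adding the symmetric identity gives $\|E_p(M')\xi-E_q(M')\xi\|^2=0$.

(c) Passing to complements if necessary, assume that $q$ and $r$ are non-adjacent. Then $D(q,r)=N(q)\cap N(r)$ and $E_q(A')E_r(M')=0=E_q(M')E_r(A')$. By \eqref{eq:nbr}, the projection $\Pi=F_x(D(q,r))$ equals $E_q(N(x))E_r(N(x))=k+g_x$, where
\[k=E_q(A')E_r(A'),\qquad g_x=E_q(N(x)\cap M')E_r(N(x)\cap M').\]
Put $e=E_q(M')$. Then $e\Pi=g_x$ and $ke=0$, so $\Pi e=g_xe=e\Pi e$. Thus $\Pi$ commutes with $e$, and $g_x=e\Pi$ and $k=(1-e)\Pi$ are projections. Finally, $g_x=g_xE_r(M')$, so $g_x$ lies below both $e$ and $E_r(M')$.
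\end{proof}

Classically, if an isomorphism sends $p$ but not $q$ into a strong module, then the preimage of that module lies in $C(p,q)$. The next lemma is a quantum counterpart.

\begin{lem}\label{lem:key}
Let $p,q\in Z$ be distinct and non-adjacent, and let $M'$ be a module of $Z'$. If $S(p,q)$ is prime or $M'$ is connected, then
\[E_p(M')-P(\{p,q\},M')\le Q(C(p,q),M').\]
\end{lem}
\begin{proof}
Write $S=S(p,q)$, $C=C(p,q)$ and $P=P(\{p,q\},M')$, and let $\xi$ be in the range of $E_p(M')-P$. It suffices to find a set $\Delta$ with $p\in\Delta\subseteq C$ such that $\eta=F_x(\Delta)\xi$ does not depend on $x\in M'$. Indeed, then $u_{px}\eta=u_{px}\xi$ for all $x\in M'$, so $E_p(M')\eta=\xi$ and $\|\eta\|\ge\|\xi\|$. This forces $\eta=\xi$, and so $F_x(C)\xi=\xi$ for all $x\in M'$.

If $S$ is not prime, then it is parallel and $M'$ is connected. We have $D(p,q)=N(C)$, so Lemma~\ref{lem:pull}(c) gives $F_x(N(C))\xi=0$ for all $x\in M'$. By Lemma~\ref{lem:pull}(b) for the transpose of $u$, we may take $\Delta=C$.

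Now let $S$ be prime, and let $r,t$ range over the pairs of vertices in different children of $S$. By (T2) and Lemma~\ref{lem:pull}(a), we have $P(\{r,t\},M')=P(S,M')=P$. Lemma~\ref{lem:pull}(c) therefore shows that $F_x(D(r,t))$ commutes with $P$, and that its restriction to $\ker P$ does not depend on $x\in M'$. Let $\Delta$ be the set of vertices of $Z$ that lie in exactly the same sets $D(r,t)$ as $p$. Then $F_x(\Delta)$ is an infimum of projections $F_x(D(r,t))$ and $1-F_x(D(r,t))$, so its restriction to $\ker P$ does not depend on $x$ either.

It remains to show that no $t\notin C$ lies in $\Delta$. If $t\in S$, then by primality some vertex $r$ in a third child is adjacent to exactly one of $p,t$. Hence $t\in D(p,r)$ or $p\in D(t,r)$. If $t\notin S$, choose $r\in S\setminus C$ with $\rel(p,r)\ne\rel(p,t)$, which is possible because a prime graph and its complement are connected. Then $t\in D(p,r)$. Since $p\notin D(p,r)$ and $t\notin D(t,r)$, we get $t\notin\Delta$ in all cases.
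\end{proof}

\subsection{The action on the decomposition tree}

\begin{prop}\label{prop:pair}
Let $p\ne q$ in $Z$ and $a\ne b$ in $Z'$, and put $C=C(p,q)$ and $C'=C(a,b)$. Then
\[E_p(C')u_{qb}=u[C,C']u_{qb},\]
and both sides vanish if $S(p,q)$ and $S(a,b)$ have different types.
\end{prop}
\begin{proof}
Since $u[C,C']\le E_p(C')$, the right side vanishes whenever the left side does. This happens if $\rel(p,q)\ne\rel(a,b)$. Passing to complements, we may thus assume that both pairs are non-adjacent, so each of the two nodes is parallel or prime.

Suppose first that the types agree. Put
\[w=u[C,C'],\quad Q=Q(C,C'),\quad P_0=P(\{p,q\},C'),\quad Q_0=Q(C,\{a,b\}).\]
In the parallel case $C$ and $C'$ are connected. So in both cases Lemma~\ref{lem:key} applies to $u$ and to its transpose, and gives
\[h:=E_p(C')-P_0\le Q,\qquad F_a(C)-Q_0\le P(C,C').\]
By (T2) and Lemma~\ref{lem:pull}(a), we have $Q_0\le Q\le F_a(C)$, and therefore $Q-Q_0\le w$. The projections $P_0\le E_q(C')$ and $Q_0\le F_b(C)$ are orthogonal to both $w$ and $u_{qb}$. It follows that $Q-Q_0=w\le h$, and
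\[E_p(C')u_{qb}=hu_{qb}=hQu_{qb}=hwu_{qb}=wu_{qb}.\]

Now suppose that the types differ. We show that $u_{pa}u_{qb}=0$; summing over $a\in C'$ then finishes the proof. After transposing, we may assume that $S(p,q)$ is parallel and $S'=S(a,b)$ is prime. Let $C_2=C(q,p)$, and consider the module $M=C\cup C_2$. We have $Q(M,\{a,b\})=Q(M,S')$, so Lemma~\ref{lem:key} for the transpose gives
\[F_a(M)=Q(M,S')+h',\qquad h'\le P(M,C')\le E_q(C').\]
If $\xi$ is in the range of $Q(M,S')$, then $F_x(N(C))\xi=0$ for all $x\in S'$, because $N(C)$ is disjoint from $M$. Since $S'$ is connected, Lemma~\ref{lem:pull}(b) shows that $F_x(C)\xi$ does not depend on $x\in S'$. Neither does $F_x(C_2)\xi=\xi-F_x(C)\xi$. Hence
\[F_a(M)=Q(C,S')+Q(C_2,S')+h'.\]
The summands $Q(C,S')\le F_b(C)$ and $h'$ are orthogonal to $u_{qb}$, while $Q(C_2,S')\le F_a(C_2)$ is orthogonal to $u_{pa}$. So $u_{pa}u_{qb}=u_{pa}F_a(M)u_{qb}=0$.
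\end{proof}

\begin{thm}\label{thm:gallai}
Let $u\colon Z\to Z'$ be a quantum isomorphism between arbitrary graphs.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The matrix $(u[C,C'])$ indexed by branches and the matrix $(u[S,S'])$ indexed by nodes are magic.
\item If $p\ne q$ and $u_{pa}u_{qb}\ne0$, then $u[C(p,q),C(a,b)]$ and $u[S(p,q),S(a,b)]$ are nonzero.
\item If $S,S'$ are nodes with $u[S,S']\ne0$, then they have the same type. The projections $u[C,C']$ indexed by their children form a quantum isomorphism of the quotient graphs on the range of $u[S,S']$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a branch $C$ and vertices $p\in C$ and $q\in\widehat C\setminus C$. For $b\in Z'$, the branches $C'$ with $b\in\widehat{C'}\setminus C'$ partition $Z'\setminus\{b\}$. By Proposition~\ref{prop:pair},
\[u_{qb}=E_p(Z'\setminus\{b\})u_{qb}=\sum_{C':\,b\in\widehat{C'}\setminus C'}u[C,C']u_{qb}.\]
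The projections $u[C,C']$ are mutually orthogonal and $\sum_bu_{qb}=1$. So the sum of $u[C,C']$ over all branches $C'$ is $1$, and $u[C,C']\le E_q(\widehat{C'}\setminus C')$. The latter holds for every $q\in\widehat C\setminus C$, and likewise for the transpose. Hence $u[C,C']\le u[\widehat C,\widehat{C'}]$. By orthogonality again,
\[u[\widehat C,S']=\sum_{C'\text{ child of }S'}u[C,C']\]
for every node $S'$. Together with the transposed statements, this proves (a). Parts (b) and (c) now follow from Proposition~\ref{prop:pair} and Lemma~\ref{lem:basic}(b).
\end{proof}

\section{Quantum Sabidussi's theorem for infinite graphs}\label{sec:sab}

In this section $X$ and $Y$ have arbitrary cardinality. We start with the necessity of our conditions.

\begin{lem}\label{lem:necessary}
If \eqref{eq:wreath} holds, then so do conditions \textup{(i)--(iv)}.
\end{lem}
\begin{proof}
Let $W$ be a twin set of $x$, and let $s\colon C\to C'$ be a quantum isomorphism from a component of $Y_x$ to a component of $W[Y]$. The modules $C$ and $C'$ are disjoint and non-adjacent, and $N(C)=N(C')$. We thus obtain a quantum automorphism of $X[Y]$ by putting $u_{pa}=u_{ap}=s_{pa}$ for $p\in C$ and $a\in C'$, putting $u_{rr}=1$ for $r\notin C\cup C'$, and setting all other entries to zero.

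If (i) fails, take $W$ to consist of a twin of $x$, and take $s$ to be an ordinary isomorphism. Then $u$ moves $C$ out of $Y_x$ and fixes $Y_x\setminus C\neq\varnothing$, so it is not natural. If the first half of (iii) fails, then $C'=W[Y]$ contains vertices $a,b$ in different fibres. There are $p,q\in C$ with $s_{pa}s_{qb}\ne0$, so again $u$ is not natural. Taking complements deals with (ii) and the second half of (iii).

Finally, let $(T_i,T_i',e_i)$ be a nontrivial $Y$-exchange. Gluing quantum isomorphisms $s^i\colon T_i[Y]\to T_i'[Y]$ as in \eqref{eq:glue} gives a quantum automorphism $\widetilde u$ of $X[Y]$. After transposing, some $i$ has $T_i=\{x\}$ and $|T_i'|\ge2$. Choose $a,b\in T_i'[Y]$ in different fibres and $p,q\in Y_x$ with $s^i_{pa}s^i_{qb}\ne0$. Then $(e_i\otimes1)\widetilde u_{pa}\widetilde u_{qb}=e_i\otimes s^i_{pa}s^i_{qb}\ne0$, so $\widetilde u$ is not natural.
\end{proof}

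A branch of $X[Y]$ overlaps no fibre. So it is either properly contained in a fibre or a union of fibres, and we call it \emph{small} or \emph{large} accordingly.

\begin{prop}\label{prop:small}
Assume \textup{(i)} and \textup{(ii)}. A quantum automorphism $u$ of $X[Y]$ is natural if and only if $u[C,C']=0$ whenever one of the branches $C,C'$ is small and the other is large.
\end{prop}
\begin{proof}
Let $u$ be natural, let $C\subsetneq Y_x$, and let $u[C,C']\ne0$. By Lemma~\ref{lem:natural}, some $x'$ has $u[C,C']u[Y_x,Y_{x'}]\ne0$, and then $C'\subsetneq Y_{x'}$ by Lemma~\ref{lem:basic}(b). The same applies to the transpose.

Suppose that $u$ is not natural. After transposing, $u_{pa}u_{qb}\ne0$ for some distinct $p,q$ in one fibre and some $a\in Y_x$ and $b\in Y_{x'}$ with $x\ne x'$. The branches $C(p,q)$ and $C(q,p)$ are small. By Theorem~\ref{thm:gallai}(b), it suffices to show that $C(a,b)$ or $C(b,a)$ is large. If both are small, then each of $Y_x$ and $Y_{x'}$ is a union of at least two children of $S(a,b)$, so this node is not prime. If it is parallel, then $Y$ is disconnected and $x,x'$ are twins, contradicting (i). If it is series, we contradict (ii) in the same way.
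\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Necessity is Lemma~\ref{lem:necessary}. Assume (i) and (ii), and suppose that \eqref{eq:wreath} fails. By Proposition~\ref{prop:small}, some quantum automorphism $u$ has $u[C,C']\ne0$ with $C$ small and $C'$ large. Then $|C|=|C'|\ge|Y|$.

From now on consider only branches of cardinality at least $|Y|$. If there is no infinite strictly descending sequence of such branches inside $D$, then $D$ has an ordinal rank
\[\rho(D)=\sup\{\rho(D_1)+1:D_1\subsetneq D\}.\]
By hypothesis and (T3), $C$ has a rank.

We claim that if $D$ has a rank and $u[D,D']\ne0$, then $D'$ has a rank and $\rho(D')\le\rho(D)$. Indeed, for each $D_1'\subsetneq D'$, Theorem~\ref{thm:gallai}(a) provides a branch $D_1$ with $u[D_1,D_1']u[D,D']\ne0$. By Lemma~\ref{lem:basic}, we have $|D_1|=|D_1'|$ and $D_1\subsetneq D$. Induction on $\rho(D)$ gives $\rho(D_1')\le\rho(D_1)<\rho(D)$, which proves the claim.

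Thus $\rho(C')\le\rho(C)$. However, $C'$ contains a fibre, and so it properly contains the copy of $C$ in that fibre. By (T3) this copy is a branch of rank $\rho(C)$. Hence $\rho(C')>\rho(C)$, a contradiction.
\end{proof}

\begin{cor}
For every graph $X$, the formula \eqref{eq:wreath} is equivalent to \textup{(i)} and \textup{(ii)} in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y$ has no infinite clique, or no infinite independent set;
\item any two distinct vertices of $Y$ have fewer than $|Y|$ common neighbours;
\item $Y$ is prime.
\end{enumerate}
\end{cor}
\begin{proof}
Let $M_0\supsetneq M_1\supsetneq\cdots$ be strong modules of $Y$ of cardinality $|Y|$. Then $Y$ is not prime. Some $y_n\in M_n\setminus M_{n+2}$ is adjacent to $M_{n+2}$, since otherwise $M_n\setminus M_{n+2}$ would be a module overlapping $M_{n+1}$. The vertices $y_0,y_2,y_4,\dots$ form an infinite clique, and $M_4\subseteq N(y_0)\cap N(y_2)$. The same argument in $\overline Y$ gives an infinite independent set. So in each case no such sequence exists, and Theorem~\ref{thm:chain} applies.
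\end{proof}

\section{Restricting quantum isomorphisms to strong modules}\label{sec:restrict}

Fix a quantum isomorphism $u\colon Z\to Z'$. Call a pair $(M,M')$ of countable strong modules \emph{linked} if $u[M,M']\ne0$. We want to show that linked modules are quantum isomorphic. We cannot simply restrict $u$, because nothing guarantees that its entries leave the range of $u[M,M']$ invariant. Instead, we assemble a new quantum isomorphism from those in Theorem~\ref{thm:gallai}(c).

For $p\in M$, let $\Gamma(p,M)$ be the chain of branches $C$ with $p\in C\subsetneq M$. The sets $\widehat C\setminus C$ for $C\in\Gamma(p,M)$ partition $M\setminus\{p\}$, so this chain is countable.

\begin{lem}\label{lem:spine}
Let $(M,M')$ be linked, and let $p\in M$ and $a\in M'$ satisfy $u_{pa}u[M,M']\ne0$. Then there is an order isomorphism $\theta\colon\Gamma(p,M)\to\Gamma(a,M')$ such that every pair $(C,\theta C)$ is linked. Given $C_0\in\Gamma(p,M)$ and a branch $C_0'$ with $u_{pa}u[C_0,C_0']u[M,M']\ne0$, we can arrange that $\theta C_0=C_0'$.
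\end{lem}
\begin{proof}
We use Cantor's back-and-forth method. Consider the finite partial maps $C_j\mapsto C_j'$ on branches $C_1\subsetneq\dots\subsetneq C_n$ in $\Gamma(p,M)$ that satisfy
\[u_{pa}\,u[C_1,C_1']\cdots u[C_n,C_n']\,u[M,M']\ne0.\]
Lemma~\ref{lem:basic}(b), applied to consecutive factors, gives $a\in C_1'\subsetneq\dots\subsetneq C_n'\subsetneq M'$. To add a branch $C$ to the domain, insert $1=\sum_{C'}u[C,C']$ at the position of $C$ in the product and keep a nonzero term. To add $C'$ to the range, insert $1=\sum_Cu[C,C']$ at the position of $C'$. Start from the empty map, or from $C_0\mapsto C_0'$, and exhaust both chains.
\end{proof}

\begin{thm}\label{thm:restrict}
If $(M,M')$ is linked, then $M\cong_qM'$. Moreover, there is a quantum isomorphism $s\colon M\to M'$ for which the matrix $(s[K,K'])$, indexed by all strong modules of $M$ and $M'$, is magic. Given branches $C_0\subsetneq M$ and $C_0'$ with $u[C_0,C_0']u[M,M']\ne0$, we can also arrange that $s[C_0,C_0']\ne0$.
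\end{thm}
\begin{proof}
We construct $s$ on $\ell^2(\mathbb N)$. Fix a faithful normal state $\omega$ on the bounded operators on this space. Call a triple $(B,B',e)$ \emph{good} if $(B,B')$ is linked and $e$ is a projection of infinite rank.

\smallskip\noindent\emph{Step 1: splitting a good triple.}
Let $(B,B',e)$ be good. Choose $p\in B$ and $a\in B'$ with $u_{pa}u[B,B']\ne0$; either one of the two vertices may be prescribed. Put $\Gamma=\Gamma(p,B)$, and take $\theta$ from Lemma~\ref{lem:spine}.

For $C\in\Gamma$, Theorem~\ref{thm:gallai}(c) gives a quantum isomorphism between the quotients of $\widehat C$ and $\widehat{\theta C}$ whose $(C,\theta C)$ entry is nonzero. It has countably many entries, so we may restrict it to a separable invariant subspace on which this entry is still nonzero. Tensor the result with $\ell^2(\mathbb N)$ and call it $t^C$. Its nonzero entries have infinite rank and are indexed by linked pairs.

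Choose an orthogonal decomposition
\[e=k+\sum_{C\in\Gamma}g_C,\qquad \omega(k)\ge\tfrac12\omega(e),\]
where $k$ has infinite rank, $g_C=0$ if $t^C_{C,\theta C}=1$, and $g_C$ has infinite rank otherwise. Put $f_C=k+\sum_{D\in\Gamma,\,D\subsetneq C}g_D$. After conjugating $t^C$ by a unitary, we may assume that it acts on the range of $f_C+g_C$ and that $t^C_{C,\theta C}=f_C$.

We split $(B,B',e)$ into the following good triples: the \emph{leaf} $(\{p\},\{a\},k)$, and for each $C\in\Gamma$ the triples \emph{of level $C$},
\[(D,D',t^C_{DD'})\qquad\text{with }t^C_{DD'}\ne0\text{ and }(D,D')\ne(C,\theta C).\]

\smallskip\noindent\emph{Claim.} For every initial segment $I$ of $\Gamma$, the leaf and the triples with level in $I$ form a block isomorphism $B_I\to B_I'$ on $e_I$, where
\[B_I=\{p\}\cup\bigcup_{C\in I}\widehat C,\qquad B_I'=\{a\}\cup\bigcup_{C\in I}\widehat{\theta C},\qquad e_I=k+\sum_{C\in I}g_C.\]

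For (B1), the vertex $p$ receives $k$ from the leaf and $g_C$ from level $C$. A vertex in $\widehat D\setminus D$ with $D\in I$ receives $f_D+g_D$ from level $D$, receives $g_C$ from every higher level $C$, and receives nothing else. Both totals are $e_I$, and the vertices of $B_I'$ are treated in the same way. Within one level, (B2) holds because $t^C$ is a quantum isomorphism. Now let $(L,L',f)$ be the leaf or a triple of level below $C$. Then $L\subseteq C$, $L'\subseteq\theta C$ and $f\le t^C_{C,\theta C}$. So (B2) for this triple and a triple of level $C$ also follows from the relations of $t^C$. This proves the claim. For $I=\Gamma$ we get a block isomorphism $B\to B'$ on $e$.

\smallskip\noindent\emph{Step 2: iteration.}
Let $\B_0$ consist of the triple $(M,M',1)$, and obtain $\B_{n+1}$ by splitting all triples of $\B_n$. Every $\B_n$ is a block isomorphism $M\to M'$ on $1$. The first splitting is arbitrary. After that, using fixed enumerations of $M$ and $M'$, we take $p$ to be the first vertex of $B$ when $n$ is odd, and $a$ to be the first vertex of $B'$ when $n$ is even. Call a triple \emph{finished} if its modules are singletons. Splitting leaves finished triples unchanged.

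Fix $r\in M$. Summing over the unfinished triples $(B,B',e)$ of $\B_n$ with $r\in B$, put
\[h_n=\sum e,\qquad \nu_n=\sum\omega(e)\,\bigl|\{q\in B:q\le r\}\bigr|,\]
where $\le$ refers to the enumeration. Both sequences are non-increasing, and $\nu_0$ is finite. Let $n$ be odd, and split one of these triples. The new triples containing $r$ have projections summing to $e$. Those that are unfinished and still contain $p$ account for at most $e-k$. All others either drop out of the sum or lose the vertex $p\le r$. Hence
\[\nu_{n+1}\le\nu_n-\tfrac12\omega(h_n).\]
It follows that $\omega(h_n)\to0$, and so $h_n\to0$ strongly. The even steps give the same conclusion for every vertex of $M'$.

Let $s_{rb}$ be the increasing limit, as $n\to\infty$, of the sum of the projections in the triples $(\{r\},\{b\},e)$ of $\B_n$. By what we just proved, $s$ is magic, and by (B1) and (B2) it is a quantum isomorphism $M\to M'$.

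Every triple $(B,B',e)$ that occurs satisfies $e\le s[B,B']$. Indeed, for $r\in B$, the projection $e$ is the sum of the projections of the finished descendants containing $r$, and these lie below $\sum_{b\in B'}s_{rb}$; the columns are symmetric. By (B1), every splitting then satisfies
\begin{equation}\label{eq:segment}
e_I\le s[B_I,B_I']\qquad\text{for all initial segments }I.
\end{equation}

\smallskip\noindent\emph{Step 3: strong modules.}
Let $K$ be a strong module of $M$. We show that $\sum_{K'}s[K,K']=1$, which is clear if $|K|=1$. Let $|K|\ge2$, and consider the splitting of a triple $(B,B',e)$ with $K\subseteq B$.

If $p\notin K$, take $r\in K$. Then $K\subseteq C(r,p)$, so every new triple containing $r$ contains $K$. The projections of these triples sum to $e$. If $p\in K$, then $K=B_I$ for $I=\{C\in\Gamma:C\subsetneq K\}$. The module $B_I'$ is strong, and $e_I\le s[K,B_I']$ by \eqref{eq:segment}. The remainder $e-e_I$ is the sum of the projections of the new triples $(C,D',t^C_{CD'})$ with $C\in\Gamma\setminus I$, and all these $C$ contain $K$.

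By induction, for every $n$ the identity is the sum of a projection below $\sum_{K'}s[K,K']$ and of projections of triples in $\B_n$ that contain $K$. These triples are unfinished, so their contribution tends to $0$. Hence $\sum_{K'}s[K,K']=1$, and the columns are symmetric.

For the last assertion, take $p\in C_0$ and $a$ with $u_{pa}u[C_0,C_0']u[M,M']\ne0$, and use $\theta C_0=C_0'$ in the first splitting. Then \eqref{eq:segment} for $I=\{C\in\Gamma:C\subsetneq C_0\}$ gives $s[C_0,C_0']\ge k\ne0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to extract an exchange from a quantum automorphism that is not natural. Let $\A$ be a partition of a graph $Z$ into modules. We say that a quantum automorphism $u$ of $Z$ is \emph{adapted} to $\A$ if
\[\sum_Ku[A,K]=1=\sum_Ku[K,A]\qquad\text{for all }A\in\A,\]
where $K$ ranges over the modules that overlap no member of $\A$.

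\begin{lem}\label{lem:adapted}
Let $u$ be adapted to $\A$. Consider the pairs $(B,B')$ of modules with $u[B,B']\ne0$ such that both are unions of members of $\A$ and at least one belongs to $\A$. The corresponding triples $(B,B',u[B,B'])$ form a block isomorphism $Z\to Z$ on $1$.
\end{lem}
\begin{proof}
Call these pairs admissible. Condition (B2) follows from Lemma~\ref{lem:basic}(b). For (B1), fix $A\in\A$. Suppose that $(B,B')$ and $(D,D')$ are admissible, that $A\subseteq B\cap D$, and that $u[B,B']u[D,D']\ne0$. Then $B'\cap D'$ is nonempty, so it contains some $A'\in\A$. We have $B=A\subseteq D$ or $B'=A'\subseteq D'$, and either inclusion implies the other. By symmetry the two pairs are equal. So the sum $R$ of $u[B,B']$ over the admissible pairs with $A\subseteq B$ is a projection.

Let $K$ be a module that overlaps no member of $\A$. If $K$ is a union of members, then $u[A,K]\le R$ by definition. Otherwise $K\subsetneq A'$ for some $A'\in\A$. In the sum $1=\sum_Bu[B,A']$, the terms that are not orthogonal to $u[A,K]$ have $A\subsetneq B$, so they come from admissible pairs. Again $u[A,K]\le R$. Hence $R=1$, and the other half of (B1) is symmetric.
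\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Lemma~\ref{lem:necessary}. Assume (i)--(iii), and let $u$ be a quantum automorphism of $Z=X[Y]$ that is not natural. We will find a quantum automorphism $\widetilde u$ with the following property:
\begin{itemize}
\item[$(*)$] $\widetilde u$ is not natural, it is adapted to the partition into fibres, and $K\cong_qY$ whenever $\widetilde u[Y_x,K]\ne0$ or $\widetilde u[K,Y_x]\ne0$ for some $x$.
\end{itemize}
Given this, Lemma~\ref{lem:adapted} produces triples $(T[Y],T'[Y],e)$, and the triples $(T,T',e)$ form a $Y$-exchange on $X$. If it were trivial, then $(\widetilde u[Y_x,Y_{x'}])$ would be magic, contradicting Lemma~\ref{lem:natural}. So (iv) fails, as required. Since all conditions are invariant under complementation, there are two cases.

\smallskip\noindent\emph{Case 1: $Y$ is disconnected.}
We show that $u$ itself satisfies $(*)$. Call a graph \emph{$Y$-like} if it is quantum isomorphic to a component of $Y$. Such a graph is countable. For a parallel node $S$, let $S^\circ$ be the union of its $Y$-like children.

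By (T4), the components of $Y_x$ are children of a parallel node $S_x$. This node has the form $U[Y]$, where $U$ is a module of $X$ in which $x$ is isolated. Every other component $W$ of $U$ is a twin set of $x$, and $|W|\ge2$ by (i). So the remaining children of $S_x$ are the graphs $W[Y]$, and by (iii) none of them is $Y$-like. Thus $S_x^\circ=Y_x$.

Let $S'$ be a node with $u[S_x,S']\ne0$. By Theorem~\ref{thm:gallai}(c), it is parallel. Suppose that $C,C'$ are children of $S_x,S'$ with $u[C,C']\ne0$, and that one of them is $Y$-like. Then both are countable, so both are $Y$-like by Theorem~\ref{thm:restrict}. The triples $(C,C',u[C,C'])$ of this kind therefore form a block isomorphism $Y_x\to S'^\circ$ on $u[S_x,S']$. By (B1) and \eqref{eq:glue},
\[u[S_x,S']\le u[Y_x,S'^\circ]\qquad\text{and}\qquad S'^\circ\cong_qY.\]

The module $S'^\circ$ overlaps no fibre. Indeed, if it overlapped $Y_{x'}$, then $Y_{x'}$ would lie in $S'$ and meet two of its components. By (T4) we would get $S'=S_{x'}$, and hence $S'^\circ=Y_{x'}$, which is absurd.

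Since $\sum_{S'}u[S_x,S']=1$, the projections $u[Y_x,K]$ for these modules $K=S'^\circ$ sum to $1$. By orthogonality, $u[Y_x,K]=0$ for all other $K$. The same holds for the transpose, which proves $(*)$.

\smallskip\noindent\emph{Case 2: $Y$ and $\overline Y$ are connected.}
Now the fibres are strong, by Lemma~\ref{lem:modules}(a). They need not be nodes or branches, so we modify $u$. By Proposition~\ref{prop:small}, after transposing, $u[C_0,C_0']\ne0$ for a small branch $C_0$ and a large branch $C_0'$.

Call two vertices equivalent if they lie in a common countable strong module. The equivalence classes are strong modules and unions of fibres. By Theorem~\ref{thm:gallai}(b) and Lemma~\ref{lem:basic}(a), $u$ preserves the partition into classes. In each uncountable class $L$, choose $p,q$ in different fibres, and divide $L$ into $C(p,q)$ and the branches $C(r,p)$ with $r\in L\setminus C(p,q)$. These branches are countable, and they are large because fibres are strong. Together with the countable classes they form a partition $\A$ of $Z$.

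By Lemma~\ref{lem:natural} for the classes and Theorem~\ref{thm:gallai}(a) for the branches, $u$ is adapted to $\A$, and only strong modules contribute to the defining sums. So Lemma~\ref{lem:adapted} gives a block isomorphism $(B_j,B_j',e_j)$ with $e_j=u[B_j,B_j']$, in which all modules are countable, strong and unions of fibres. By (B1), there is an index $i$ with $C_0\subsetneq B_i$ and $u[C_0,C_0']e_i\ne0$.

Take $s^j\colon B_j\to B_j'$ from Theorem~\ref{thm:restrict}, with $s^i[C_0,C_0']\ne0$, and let $\widetilde u$ be given by \eqref{eq:glue}. By \eqref{eq:glue2}, we have $\widetilde u[C_0,C_0']\ne0$, so $\widetilde u$ is not natural. With $K$ ranging over strong modules, we also have
\[\sum_K\widetilde u[Y_x,K]\ge\sum_{j:\,Y_x\subseteq B_j}e_j\otimes\sum_{K\subseteq B_j'}s^j[Y_x,K]=1,\]
and likewise for the transpose. So $\widetilde u$ is adapted to the fibres, and every $K$ with $\widetilde u[Y_x,K]\ne0$ or $\widetilde u[K,Y_x]\ne0$ is strong and countable. Theorem~\ref{thm:restrict}, applied to $\widetilde u$, gives $K\cong_qY$. This proves $(*)$.
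\end{proof}

\section{Lexicographic products with self-similar graphs}\label{sec:self}

We now look at the graphs $Y$ for which conditions (iii) and (iv) matter.

\begin{lem}\label{lem:components}
Let $Z\cong_qZ'$ be countable graphs. If $Z$ is disconnected, then so is $Z'$, and every component of $Z$ is quantum isomorphic to a component of $Z'$.
\end{lem}
\begin{proof}
The set $Z$ is a parallel node and $u[Z,Z']=1$. By Theorem~\ref{thm:gallai}, $Z'$ is a parallel node, and every child of $Z$ is linked to a child of $Z'$. Now apply Theorem~\ref{thm:restrict}.
\end{proof}

Call $Y$ \emph{quantum self-similar} if there is a graph $T$ with at least two vertices such that the pair $(T,Y)$ satisfies (i) and (ii), and $T[Y]$ is quantum isomorphic to $Y$ or to a component or co-component of $Y$.

\begin{thm}\label{thm:self}
Let $Y$ be a countable graph. Conditions \textup{(i)} and \textup{(ii)} are equivalent to \eqref{eq:wreath} for all graphs $X$ if and only if $Y$ is not quantum self-similar.
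\end{thm}
\begin{proof}
Conditions (i) and (ii) pass from $X$ to its modules. So if $Y$ is not quantum self-similar, they imply (iii) and (iv), and Theorem~\ref{thm:main} applies.

Conversely, let $T$ be as in the definition. If $T[Y]\cong_qY$, form $X$ from the path on four vertices by substituting $T$ for one end vertex. The reflection of the path is a nontrivial $Y$-exchange on $X$, so (iv) fails. If $T[Y]$ is quantum isomorphic to a component of $Y$, then $T$ is connected by Lemma~\ref{lem:components}, and (iii) fails for $X=K_1\sqcup T$. In both cases every pair of twins of $X$ or $\overline X$ lies in $T$, so (i) and (ii) hold. For a co-component, take complements.
\end{proof}

To finish, we construct a graph that is self-similar only in the quantum sense. Let $G$ and $G'$ be finite connected graphs. Take a copy $G_\sigma$ of $G$ for every finite binary word $\sigma$, and join $G_\sigma$ completely to $G_\tau$ whenever neither word is a prefix of the other. The resulting graph $H$ satisfies $H\cong G\sqcup K_2[H]$. Let $Y$ be obtained from $H$ by replacing the copy of $G$ at the empty word with $G'$, so that
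\[Y\cong G'\sqcup K_2[H].\]

\begin{prop}\label{prop:example}
Let $Y$ be as above.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G\not\cong G'$, then $\Aut(X[Y])=\Aut(Y)\wr\Aut(X)$ for every graph $X$ without twins.
\item For $X=K_1\sqcup K_2$, the formula \eqref{eq:wreath} holds if and only if $G\not\cong_qG'$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $Y^\sigma$ be the part of $Y$ indexed by the words beginning with $\sigma$. The components of $Y^\sigma$ are the finite graph at $\sigma$ and $Y^{\sigma0}\cup Y^{\sigma1}$, and the co-components of the latter are $Y^{\sigma0}$ and $Y^{\sigma1}$. By Lemma~\ref{lem:modules} and induction, all these sets are strong modules. If $K$ is an infinite module and $\sigma$ is the longest word with $K\subseteq Y^\sigma$, it follows that $K=Y^\sigma$ or $K=Y^{\sigma0}\cup Y^{\sigma1}$. So every proper infinite module of $Y$ is isomorphic to $H$ or to $K_2[H]$. Neither of these graphs has a component isomorphic to $G'$, so $Y$ is not isomorphic to a proper module of itself.

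Conditions (i) and (ii) hold, because $X$ has no twins and $\overline Y$ is connected. If some automorphism of $X[Y]$ were not natural, then by Proposition~\ref{prop:small} it or its inverse would map a large branch onto a small one. It would then map a fibre onto a proper module of a fibre, which is impossible.

(b) If $G\cong_qG'$, then gluing gives $Y\cong_qH$ and $K_2[Y]\cong_qK_2[H]$. The latter is a component of $Y$, and $K_2$ is a twin set of the isolated vertex of $X$. So (iii) fails.

If $G\not\cong_qG'$, then Lemma~\ref{lem:components} gives $Y\not\cong_qH$ and, applied to complements, $K_2[Y]\not\cong_qK_2[H]$. The components of $X[Y]$ are $G'$, $K_2[H]$ and $L=K_2[Y]$. By Theorems~\ref{thm:gallai} and~\ref{thm:restrict}, every quantum automorphism $u$ has $u[L,L]=1$. The children of $L$ are two of the fibres, and the vertices outside $L$ form the third. So $(u[Y_x,Y_{x'}])$ is magic, and $u$ is natural.
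\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By \cite{AMRSSV}, there are finite graphs $G$ and $G'$ that are quantum isomorphic but not isomorphic. Passing to complements if necessary, we may take both to be connected. Now apply Proposition~\ref{prop:example}.
\end{proof}

\section{Conclusion}

Replacing the Weisfeiler--Leman algorithm by the modular decomposition extends the quantum Sabidussi theorem of \cite{ADKRZ} to infinite graphs. We obtained an exact criterion for arbitrary $X$ and countable $Y$, and showed that it differs from the classical one. For uncountable $Y$, conditions (i)--(iv) are still necessary, and they are sufficient under the chain condition of Theorem~\ref{thm:chain}. We have not proved their sufficiency for the remaining uncountable graphs $Y$, since the construction in Section~\ref{sec:restrict} relies on an enumeration of the vertices.

\end{document}
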